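\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Icosahedral units and Leopoldt's conjecture for non-solvable Galois fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit an infinite family of Galois extensions of $\Q$ with group $A_5$ such that, for every prime $p$, all but finitely many of its members satisfy Leopoldt's conjecture at $p$. The proof combines a \emph{pencil of icosahedral sextics}, the construction of three \emph{explicit units} on a sequence of its fibres, and the \emph{$p$-adic deformation} of their regulator.
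\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Leopoldt's conjecture predicts that multiplicatively independent units of a number field remain independent $p$-adically. Ax \cite{Ax65} and Brumer \cite{Bru67} proved it for abelian extensions of $\Q$ and of imaginary quadratic fields. Two methods have been particularly effective in reaching non-abelian fields.

The first is transcendence theory. Combined with the action of the Galois group, it settles the conjecture for all totally imaginary $A_4$-extensions of $\Q$ (Emsalem--Kisilevsky--Wales \cite{EKW84}) and for further totally imaginary Galois fields (Laurent \cite{Lau89}, building on Waldschmidt \cite{Wal81}). It treats all primes at once, but it requires each irreducible representation to occur in the units with small multiplicity. This requirement already fails for $A_5$.

The second method uses families of fields with explicit units. Buchmann and Sands \cite{BS88} applied it to non-Galois quintic fields. More recently, Ferri and Johnston \cite{FJ23} obtained infinitely many totally real $S_3$-extensions satisfying the conjecture at any given finite set of primes, and infinitely many totally real dihedral octic fields satisfying it at all $p\le10^6$ other than $3$. They observe that other groups could be treated if suitable units were found. For a non-solvable group this is a serious obstacle: the unit rank is at least $29$, and the conjecture for a quintic field is not known to imply the conjecture for its Galois closure.

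In this paper we combine the two methods to treat the smallest non-solvable group.

\subsubsection{The equivariant Leopoldt conjecture.}
Let $\log_p$ be the $p$-adic logarithm normalized by $\log_p(p)=0$. For a number field $K$, let $\cK_p(K)$ be the kernel of
\[
\Qpbar\otimes_\Z\cO_K^\times\longrightarrow\prod_{\sigma\colon K\hookrightarrow\Qpbar}\Qpbar,\qquad c\otimes\varepsilon\mapsto\big(c\cdot\log_p\sigma(\varepsilon)\big)_\sigma .
\]
Leopoldt's conjecture for $K$ at $p$ states that $\cK_p(K)=0$. If $L/\Q$ is Galois with group $G$, then $\cK_p(L)$ is a representation of $G$, and for each irreducible representation $\varrho$ we set
\[
\delta_p(\varrho):=\dim\mathrm{Hom}_G\big(\varrho,\cK_p(L)\big).
\]
The conjecture for $L$ amounts to the vanishing of all these defects. When $L$ is totally imaginary and $G\cong A_5$, Laurent's theorem applies to every $\varrho$ except the one of dimension five, for which it only gives $\delta_p(\varrho)\le 9/8$. Our task is to exclude the value $1$.

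\subsection{Main results}
Consider the polynomial
\[
H(x):=(x-6)(3x-2)(3x^2-2x+3)(12x^2+4x+3).
\]
For an integer $n\ge1$, let $L_n$ be the splitting field over $\Q$ of
\[
F_n(x):=H(x)+2^{1-18n}x^3,
\]
and let $K_n\subset L_n$ be the subfield generated by one root.

\begin{thmx}\label{thmA}
The fields $L_n$ have the following properties.
\begin{itemize}
\item[($1$)] Each $L_n$ is totally imaginary with $\Gal(L_n/\Q)\cong A_5$, and a given number field equals $L_n$ for only finitely many $n$.
\item[($2$)] For every odd prime $p$, Leopoldt's conjecture holds for $L_n$ at $p$ for all but finitely many $n$.
\item[($3$)] Leopoldt's conjecture holds for $L_n$ at $2$ for every $n\ge1$.
\end{itemize}
\end{thmx}

\begin{remark}
The family does not depend on $p$, and $p$ is allowed to ramify or to divide the order of the Galois group. We know of no published result giving, for a fixed non-solvable group $G$ and every prime $p$, infinitely many $G$-extensions of $\Q$ that satisfy the conjecture at $p$. See, however, Section \ref{scope}.
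\end{remark}

\begin{corollary}\label{maincor}
Let $\mathcal{P}$ be a finite set of primes. There are infinitely many $A_5$-extensions $L/\Q$ such that Leopoldt's conjecture holds at every $p\in\mathcal{P}$ for $L$ and for the compositum of $L$ with any imaginary quadratic field.
\end{corollary}

\noindent The same units give an effective statement modulo $p$. It is stronger than Leopoldt's conjecture for $K_n$, and it is the condition on units appearing in Gras's conjecture on $p$-rationality \cite{Gra16}.

\begin{thmx}\label{thmB}
Let $p\ge5$ be a prime with $2^{p-1}\not\equiv1\pmod{p^2}$, and let $n_0\ge1$ be such that $F_{n_0}$ is separable modulo $p$. For all $m\ge0$ outside at most four residue classes modulo $p$, the integer $n=n_0+(p-1)m$ has the following properties:
\begin{itemize}
\item[($1$)] a unit of $K_n$ which is a $p$-th power in every completion above $p$ is a $p$-th power in $K_n$;
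\item[($2$)] Leopoldt's conjecture holds for $L_n$ at $p$.
\end{itemize}
\end{thmx}

\subsection{Overview of the proof}
The five-dimensional representation of $A_5$ is detected by the sextic field $K_n$, whose unit rank is three. It therefore suffices to find three $p$-adically independent units in $K_n$.

\subsubsection{The units.}
The pencil $H(x)+qx^3$ has Galois group $A_5$ over $\Q(q)$, and its fibre at $q=0$ has four irreducible factors. Their monomials of degree zero form a group of rank three, as required. Their values at a root $\theta$ of $F_n$ are units away from $2$, but only two independent combinations are units at $2$. We repair this by letting $q$ approach the fibre at $0$ in the real topology and the fibre at $\infty$ in the $2$-adic topology. Then $\theta$ is also a unit away from $2$, and it cancels the unwanted valuations. The resulting third unit involves the exponent $18n+1$.

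\subsubsection{Deformation of the regulator.}
For odd $p$ this exponent is an affine function of $\log_p(q)$, so the regulator varies analytically with $q$. If it vanished for infinitely many $n$, it would vanish identically near a $p$-adic limit of the corresponding parameters. This contradicts the algebraic independence of logarithms of algebraic functions. For $p=2$ the only limit is $q=\infty$, and there we compute the leading term.

\subsection{On the scope of the results}\label{scope}
We do not prove Leopoldt's conjecture for all imaginary $A_5$-extensions, nor for any single $L_n$ at all primes. The exceptional set in Theorem \ref{thmA}($2$) is not determined by our argument.

A very recent survey \cite{Fen26} describes proposed proofs of several conjectures in transcendence theory. It includes an argument for the algebraic independence of $p$-adic logarithms of algebraic numbers, which would imply Leopoldt's conjecture in general. We have not checked that argument and we do not use it. If it is confirmed, parts ($2$) and ($3$) of Theorem \ref{thmA} and Corollary \ref{maincor} will become special cases of it. Theorem \ref{thmB}($1$) is a statement modulo $p$, which algebraic independence does not address.

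\section{Review of transcendence results}
We use one theorem about numbers and one about power series.

\begin{theorem}[Laurent \cite{Lau89}; see also \cite{Mak23}, Theorem 1.5]\label{laurent}
Let $L/\Q$ be a finite Galois extension and let $\varrho$ be an irreducible $\Qpbar$-representation of its Galois group. Let $d$ be the dimension of $\varrho$, and $d^+$ the dimension of the subspace fixed by a complex conjugation. Then
\[
\delta_p(\varrho)\le\frac{(d^+)^2}{d+d^+}.
\]
\end{theorem}

\begin{theorem}[Ax \cite{Ax71}, Theorem 3]\label{ax}
Let $E$ be a field of characteristic zero and let $y_1,\dots,y_m\in zE[[z]]$ be linearly independent over $\Q$. Then the field $E(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has transcendence degree at least $m+1$ over $E$.
\end{theorem}

\noindent Let $E/\Q_p$ be a finite extension. For $\varphi\in E[[z]]^\times$ we put
\[
\Log\varphi:=\log_p\varphi(0)+\log\big(\varphi/\varphi(0)\big)\in E[[z]].
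\]
If $\varphi$ converges near $0$, then so does $\Log\varphi$, and $(\Log\varphi)(z_0)=\log_p(\varphi(z_0))$ for all sufficiently small $z_0\in\Qpbar$.

\begin{corollary}\label{axcor}
Suppose that $\varphi_1,\dots,\varphi_m\in E[[z]]^\times$ are algebraic over $E(z)$ and multiplicatively independent modulo $E^\times$. Then $\Log\varphi_1,\dots,\Log\varphi_m$ are algebraically independent over $E$.
\end{corollary}
\begin{proof}
The series $y_i=\log(\varphi_i/\varphi_i(0))$ are linearly independent over $\Q$, and their exponentials generate a field of transcendence degree at most one over $E$. Apply Theorem \ref{ax}.
\end{proof}

\section{A pencil of icosahedral sextics}
Consider the polynomial
\[
f_T(x):=x^6-7x^5+\tfrac{29}{4}x^4+Tx^3+\tfrac{13}{4}x^2-x+1.
\]
Expanding the product defining $H$ gives
\[
H(x)=108x^6-756x^5+783x^4-866x^3+351x^2-108x+108,
\]
so that
\begin{equation}\label{pencil}
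H(x)+qx^3=108\cdot f_T(x)\qquad\text{for}\qquad T=\frac{q-866}{108}.
\end{equation}

\begin{remark}
This pencil is a slice of Brumer's family of sextics, which defines curves of genus two with real multiplication by $\Q(\sqrt5)$ (see Hashimoto \cite{Has00}). We determine its Galois group directly.
\end{remark}

\subsection{Monodromy}
The automorphism $\gamma(u)=1/(1-u)$ of the projective line has order three. It permutes $0,1,\infty$ cyclically, and its fixed points are the roots of $u^2-u+1$. Set
\[
v_1=u,\qquad v_2=\frac1{1-u},\qquad v_3=1-\frac1u,\qquad s(v)=\frac{v(2v^3+3v^2-5v+2)}{2(v-1)(v^2-v+1)}.
\]
The function $s$ has exactly four poles, all simple: $1$, $\infty$ and the two fixed points of $\gamma$.

\begin{lemma}\label{factor}
There is a rational function $\tau\in\Q(u)$ of degree $15$ such that
\[
\prod_{i=1}^3\big(x^2-s(v_i)x+v_i^2\big)=f_{\tau(u)}(x).
\]
\end{lemma}
\begin{proof}
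Write $s_i=s(v_i)$ and $t_i=s_i/v_i^2$. As $v_1v_2v_3=-1$, the product has constant term $1$, and its coefficients of $x^5,x^4,x^2,x$ are respectively
\begin{equation}\label{four}
-\sum_is_i,\qquad\sum_iv_i^2+\sum_{i<j}s_is_j,\qquad\sum_iv_i^{-2}+\sum_{i<j}t_it_j,\qquad-\sum_it_i.
\end{equation}
These functions of $u$ are $\gamma$-invariant, and they are regular away from $0,1,\infty$ and the fixed points of $\gamma$. At a fixed point they have at most a double pole, while the order of an invariant function there is divisible by three. Hence they are regular at the fixed points.

At $u=\infty$ we have $s_2=O(u^{-1})$, $t_1=O(u^{-1})$ and, up to $O(u^{-2})$,
\begin{align*}
s_1&=u+\tfrac72+\tfrac52u^{-1},& s_3&=-u+\tfrac72-\tfrac72u^{-1},\\
t_2&=u-\tfrac12-\tfrac32u^{-1},& t_3&=-u+\tfrac32+\tfrac12u^{-1}.
\end{align*}
Therefore, up to $O(u^{-1})$,
\begin{align*}
\sum_{i<j}s_is_j&=-u^2+\tfrac{25}4,&\sum_iv_i^2&=u^2+1,\\
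\sum_{i<j}t_it_j&=-u^2+2u+\tfrac54,&\sum_iv_i^{-2}&=u^2-2u+2.
\end{align*}
The functions \eqref{four} are thus regular at $\infty$, with values $-7,\frac{29}4,\frac{13}4,-1$. By invariance they are also regular at $0$ and $1$, so they are constant.

The coefficient of $x^3$ is the invariant function
\[
\tau=-s_1s_2s_3-\sum_{i\ne j}s_iv_j^2.
\]
It equals $u^3+O(u^2)$ at $\infty$, and the first summand gives it a triple pole at each fixed point of $\gamma$. It has five triple poles and no others, so its degree is $15$.
\end{proof}

\begin{proposition}\label{monodromy}
Let $k$ be a field of characteristic zero. The Galois group of $f_T$ over $k(T)$ is $\mathrm{PSL}_2(\F_5)\cong A_5$, acting on the six roots as on $\mathbb{P}^1(\F_5)$.
\end{proposition}
\begin{proof}
Call this group $G$. The polynomial $f_T$ is linear in $T$ with coprime coefficients in $k[x]$, so it is irreducible and $G$ is transitive.

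Embed $k(T)$ in $k(u)$ by $T\mapsto\tau(u)$, and let $\theta_1,\theta_2$ be the roots of the first factor in Lemma \ref{factor}. The function $s$ is not even, so
\[
k(\theta_1+\theta_2,\theta_1\theta_2)=k(s(u),u^2)=k(u).
\]
Hence the splitting field contains $k(u)$, and $15$ divides $|G|$. In particular $G$ contains a $5$-cycle, so it is $2$-transitive. An element fixing $\theta_1$ and $\theta_2$ fixes $u$, and therefore preserves the set of roots of the second factor. Thus $G$ is not $3$-transitive.

The $2$-transitive subgroups of $S_6$ are $\mathrm{PSL}_2(\F_5)$, $\mathrm{PGL}_2(\F_5)$, $A_6$ and $S_6$, and the last three are $3$-transitive.
\end{proof}

\subsection{Specializations}
For $n\ge1$ we set
\[
q_n:=2^{1-18n},\qquad T_n:=\frac{q_n-866}{108},\qquad N:=18n+1,\qquad\mu:=\frac N3\ge\frac{19}3.
\]
Since $2^{18}\equiv1$ and $866\equiv2$ modulo $27$, we have $T_n\in\Z[1/2]$. Thus $F_n/108=f_{T_n}$ is a monic polynomial over $\Z[1/2]$ with constant term $1$. Let $\mathrm{val}$ denote the valuation of $\overline{\Q}_2$ with $\mathrm{val}(2)=1$.

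\begin{lemma}\label{newton}
Over $\Q_2$ the polynomial $F_n$ is a product of two irreducible cubics. The roots of one have valuation $-\mu$, and the roots of the other have valuation $\mu$.
\end{lemma}
\begin{proof}
We have $\mathrm{val}(T_n)=-N$, and the other coefficients of $f_{T_n}$ have valuation at least $-2$. The vertices of the Newton polygon are therefore $(0,0)$, $(3,-N)$ and $(6,0)$. Both slopes have denominator $3$.
\end{proof}

\noindent We call the roots of valuation $-\mu$ \emph{large} and the others \emph{small}.

\begin{proposition}\label{galois}
For every $n\ge1$ the Galois group of $F_n$ is $\mathrm{PSL}_2(\F_5)$. The field $L_n$ is totally imaginary, and $K_n$ is a sextic field with two real and two complex places.
\end{proposition}
\begin{proof}
By Lemma \ref{newton} the polynomial $F_n$ is separable and its Galois group $G_n$ has order divisible by $3$. By Proposition \ref{monodromy}, $G_n$ is a permutation subgroup of $\mathrm{PSL}_2(\F_5)$. In that group the stabilizer of a point has order $10$, and every involution fixes exactly two points.

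As $q_n\equiv2\pmod7$, we have
\[
f_{T_n}(x)\equiv x^6+2x^4-x^3+5x^2-x+1\pmod7.
\]
The values of this polynomial at $x=0,1,\dots,6$ are $1,0,2,4,1,1,4$, and its derivative at $1$ is $6$. Hence $F_n$ has exactly one root in $\Q_7$. A decomposition group at $7$ thus fixes exactly one root, so its order is divisible by $5$. No proper subgroup of $A_5$ has order divisible by $15$, which proves the first claim.

The sum of $\theta^{-2}$ over the roots $\theta$ of $f_{T_n}$ is $1-\frac{13}2<0$. The roots are therefore not all real, so complex conjugation is an involution and fixes exactly two of them.
\end{proof}

\section{Icosahedral units}
We name the factors of $H$
\[
h_1=x-6,\qquad h_2=3x-2,\qquad h_3=3x^2-2x+3,\qquad h_4=12x^2+4x+3,
\]
and consider the rational functions
\[
g_1=\frac{h_1}{h_2},\qquad g_2=\frac{h_1h_2h_4}{4h_3^2},\qquad g_3=\frac{h_4}{2h_3}.
\]
Their divisors on the projective line are linearly independent and supported on the six distinct roots of $H$.

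\subsection{Construction}
\begin{definition}
Let $\theta$ be a root of $F_n$ generating $K_n$. We set
\[
\varepsilon_1:=g_1(\theta),\qquad\varepsilon_2:=g_2(\theta),\qquad\varepsilon_3:=g_3(\theta)^N\cdot\theta^3.
\]
\end{definition}

\begin{proposition}\label{units}
The elements $\theta$ and $h_1(\theta),\dots,h_4(\theta)$ are units of $\cO_{K_n}[1/2]$. The elements $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are units of $\cO_{K_n}$.
\end{proposition}
\begin{proof}
The claim on $\theta$ holds because $f_{T_n}$ is monic over $\Z[1/2]$ with constant term $1$. Each $h_a(\theta)$ then lies in $\cO_{K_n}[1/2]$, and their product $H(\theta)=-q_n\theta^3$ is a unit of that ring. This proves the first assertion.

Now embed $K_n$ in $\overline{\Q}_2$. Since $\mu\ge19/3$, the valuation of $h_a(\theta)$ is that of its leading term if $\theta$ is large, and that of its constant term if $\theta$ is small. We obtain the following valuations.
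\begin{center}
\begin{tabular}{lcccccccc}
\toprule
&$\theta$&$h_1$&$h_2$&$h_3$&$h_4$&$g_1$&$g_2$&$g_3$\\
\midrule
large&$-\mu$&$-\mu$&$-\mu$&$-2\mu$&$2-2\mu$&$0$&$0$&$1$\\
small&$\mu$&$1$&$1$&$0$&$0$&$0$&$0$&$-1$\\
\bottomrule
\end{tabular}
\end{center}
As $N=3\mu$, each $\varepsilon_a$ has valuation zero in both cases.
\end{proof}

\begin{corollary}\label{distinct}
A given number field $L$ equals $L_n$ for only finitely many $n$.
\end{corollary}
\begin{proof}
If $L=L_n$, then $\theta/6$ and $1-\theta/6$ are units of $\cO_L[1/6]$. By the theorem of Siegel and Mahler on the unit equation (see \cite{Lan60}), there are only finitely many such $\theta\in L$. Each of them determines $q_n=-H(\theta)/\theta^3$.
\end{proof}

\subsection{Independence on the generic fibre}
Let $k$ be an algebraically closed field of characteristic zero and $q$ an indeterminate. Let $\Theta_1,\dots,\Theta_6$ be the roots of $H(x)+qx^3$ in a splitting field $M$ over $k(q)$.

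\begin{lemma}\label{indep}
The nine elements $g_a(\Theta_i)$, for $1\le a,i\le3$, are multiplicatively independent modulo the subgroup of $M^\times$ generated by $k^\times$, $q$, $\Theta_1$, $\Theta_2$ and $\Theta_3$.
\end{lemma}
\begin{proof}
Suppose that
\begin{equation}\label{relation}
\prod_{i=1}^3w_i(\Theta_i)=c\cdot q^m\cdot\prod_{i=1}^3\Theta_i^{m_i},
\end{equation}
where $c\in k^\times$ and each $w_i$ is a product of integer powers of $g_1,g_2,g_3$.

Since $H$ is separable of degree six, the places of $M$ above $q=0$ are unramified. Fix one, and let $\alpha_i$ be the value of $\Theta_i$ there, so that $\alpha_1,\dots,\alpha_6$ are the roots of $H$. They are non-zero, and the equation $H(\Theta_i)=-q\Theta_i^3$ shows that $\Theta_i-\alpha_i$ is a uniformizer. Put $d_i(l)=\mathrm{ord}_{\alpha_l}(w_i)$ for $i\le3$, and $d_i(l)=0$ for $i\ge4$. Then $\sum_ld_i(l)=0$ for every $i$.

Apply an element $\sigma$ of $G=\Gal(M/k(q))\subset S_6$ to \eqref{relation} and take valuations. This gives
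\[
\sum_{i=1}^6d_i(\sigma(i))=m\qquad\text{for all }\sigma\in G.
\]
Fix $i$ and $l$, and average over those $\sigma$ with $\sigma(i)=l$. The group $G$ is $2$-transitive by \eqref{pencil} and Proposition \ref{monodromy}. Hence for $j\ne i$ the index $\sigma(j)$ is equidistributed among the five indices other than $l$, and the average of $d_j(\sigma(j))$ is $-d_j(l)/5$. We obtain
\[
\frac65\,d_i(l)-\frac15\sum_{j=1}^6d_j(l)=m.
\]
Thus $d_i(l)$ does not depend on $i$, and it equals $d_6(l)=0$. Every $w_i$ has trivial divisor, so all its exponents vanish.
\end{proof}

\section{$p$-adic regulators}
\begin{definition}
Let $\sigma_1,\dots,\sigma_6$ be the embeddings of $K_n$ in $\Qpbar$. We denote by $R_p(n)$ the $3\times6$ matrix $\big(\log_p\sigma_i(\varepsilon_a)\big)_{a,i}$.
\end{definition}

\noindent Buchmann and Sands \cite{BS88} exploited the continuity of such matrices in a parameter, and Wuthrich \cite{Wut04} studied the variation of $p$-adic regulators in families of elliptic curves. We use analyticity together with Ax's theorem. This removes the need for a member of the family where the conjecture is already known.

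\subsection{Odd primes}
\begin{theorem}\label{odd}
Let $p$ be an odd prime. Then $R_p(n)$ has rank three for all but finitely many $n$.
\end{theorem}
\begin{proof}
Suppose that the rank is smaller for all $n$ in an infinite set. The $q_n$ are distinct elements of the compact group $\Z_p^\times$. After shrinking the set we may assume that they converge to some $q_*\in\Z_p^\times$ and are all different from it. Choose $z_n\in\Qpbar$ with $z_n^{60}=q_n-q_*$, so that $z_n\ne0$ and $z_n\to0$.

Put $\mathbf{q}=q_*+z^{60}$. By Puiseux's theorem there is a finite extension $E/\Q_p$ and a factorization
\[
H(x)+\mathbf{q}x^3=108\prod_{i=1}^6(x-\Theta_i),\qquad\Theta_i\in E[[z]].
\]
The series $\Theta_i$ are algebraic over $E(z)$, so they converge near $0$. For large $n$ in our set, the values $\Theta_i(z_n)$ are the roots of $F_n$. We have $\Theta_i(0)\ne0$ because $H(0)\ne0$, and $H(\Theta_i(0))=-q_*\Theta_i(0)^3\neq0$. Hence $\Theta_i$ and $g_a(\Theta_i)$ belong to $E[[z]]^\times$.

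Since $p$ is odd, $\log_p2\ne0$ and
\[
18n+1=2-\frac{\log_p q_n}{\log_p2}.
\]
So the exponent $N$ is the value at $z_n$ of the non-zero series $\mathbf{N}:=2-\Log(\mathbf{q})/\log_p2$. Consider the convergent power series
\[
\Delta:=\det\begin{pmatrix}\Log g_1(\Theta_i)\\ \Log g_2(\Theta_i)\\ \mathbf{N}\cdot\Log g_3(\Theta_i)+3\Log\Theta_i\end{pmatrix}_{i=1,2,3}.
\]
For large $n$ in our set, $\Delta(z_n)$ is a maximal minor of $R_p(n)$ and therefore vanishes. These zeros accumulate at $0$, so $\Delta=0$.

On the other hand, the group $E[[z]]^\times/E^\times$ is torsion free. Choose monomials $\varphi_1,\dots,\varphi_r$ in $\mathbf{q},\Theta_1,\Theta_2,\Theta_3$ which form a basis of the subgroup generated by these four series. By Lemma \ref{indep} and Corollary \ref{axcor}, the series
\[
Y_j:=\Log\varphi_j\quad(1\le j\le r),\qquad X_{a,i}:=\Log g_a(\Theta_i)\quad(1\le a,i\le3)
\]
are algebraically independent over $E$. Both $\mathbf{N}$ and the $\Log\Theta_i$, for $i\le 3$, lie in $E[Y_1,\dots,Y_r]$. Thus $\Delta$ is a polynomial in the $X_{a,i}$ over that ring, and its homogeneous part of degree three is $\mathbf{N}\cdot\det(X_{a,i})\ne0$. This is a contradiction.
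\end{proof}

\subsection{The prime $2$}
\begin{theorem}\label{two}
The matrix $R_2(n)$ has rank three for every $n\ge1$.
\end{theorem}
\begin{proof}
In this proof $\log$ is the $2$-adic logarithm, so that $\log(\pm2)=0$. Put $\lambda=\log3$, which has valuation $2$. For a root $\theta\in\overline{\Q}_2$ of $F_n$, let $w=\theta^{-1}$ if $\theta$ is large and $w=\theta$ if $\theta$ is small. In both cases $\mathrm{val}(w)=\mu$, and the factors of $H$ take the following values.
\begin{center}
\begin{tabular}{lll}
\toprule
&large&small\\
\midrule
$h_1(\theta)$&$\theta(1-6w)$&$-6(1-\frac16w)$\\[2pt]
$h_2(\theta)$&$3\theta(1-\frac23w)$&$-2(1-\frac32w)$\\[2pt]
$h_3(\theta)$&$3\theta^2(1-\frac23w+w^2)$&$3(1-\frac23w+w^2)$\\[2pt]
$h_4(\theta)$&$12\theta^2(1+\frac13w+\frac14w^2)$&$3(1+\frac43w+4w^2)$\\
\bottomrule
\end{tabular}
\end{center}
Taking logarithms in $H(\theta)=-q_n\theta^3$ gives $3\log\theta=-3\lambda+7w+\cdots$ at a large root and $3\log\theta=3\lambda-w+\cdots$ at a small root. It follows that the $\log\varepsilon_a$ are power series in $w$ beginning as follows.
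\begin{center}
\begin{tabular}{lll}
\toprule
&large&small\\
\midrule
$\log\varepsilon_1$&$-\lambda-\frac{16}3w$&$\lambda+\frac43w$\\[2pt]
$\log\varepsilon_2$&$-5w$&$w$\\[2pt]
$\log\varepsilon_3$&$-3\lambda+(N+7)w$&$3\lambda+(2N-1)w$\\
\bottomrule
\end{tabular}
\end{center}
Each polynomial in parentheses in the first table is a product of factors $1-\beta w$ with $\mathrm{val}(\beta)\ge-1$. Hence, in all six series, the coefficient of $w^j$ has valuation at least $-j-\mathrm{val}(j)\ge1-2j$ for $j\ge1$.

We now form three linear combinations of the columns of $R_2(n)$. The first is the column of a large root divided by $-\lambda$. In it, the terms with $j\ge1$ have valuation at least
\[
j\mu+(1-2j)-2\ge\mu-3>0.
\]
The second is the difference of the columns of two large roots, with parameters $w$ and $w'$, divided by $w-w'$. The third is defined in the same way from two small roots. In these two, the terms with $j\ge2$ have valuation at least
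\[
(j-1)\mu+1-2j\ge\mu-3>0.
\]
The resulting square matrix is therefore congruent, modulo the maximal ideal of $\overline{\Z}_2$, to
\[
\begin{pmatrix}1&-\frac{16}3&\frac43\\[2pt]0&-5&1\\[2pt]3&N+7&2N-1\end{pmatrix}.
\]
The determinant of this matrix is $2-11N$, which is odd.
\end{proof}

\subsection{Reduction modulo $p$}
\begin{lemma}\label{dlog}
For every prime $p\ge5$, the functions $g_a'/g_a$, for $a=1,2,3$, are linearly independent over $\overline{\F}_p$.
\end{lemma}
\begin{proof}
Modulo $p$, each $h_a$ is separable and keeps its degree. We have
\[
h_2(6)=16,\quad h_3(6)=9\cdot11,\quad h_4(6)=27\cdot17,\quad h_3(\tfrac23)=3,\quad h_4(\tfrac23)=11,
\]
as well as $4h_3-h_4=9-12x$ and $h_3(\frac34)=\frac{51}{16}$. So the $h_a$ are pairwise coprime modulo $p$ unless $p\in\{11,17\}$. The sets of roots of $h_1,h_2,h_4,h_3$, in this order, are
\[
\{6\},\{8\},\{8,10\},\{2,6\}\quad\text{modulo }11,\qquad\{6\},\{12\},\{5,6\},\{5,7\}\quad\text{modulo }17.
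\]
For every $p\ge5$, each polynomial in this ordering thus has a root which is not a root of the preceding ones. Taking residues shows that the four functions $h_a'/h_a$ are linearly independent. The lemma follows from the definition of the $g_a$.
\end{proof}

\begin{proposition}\label{modp}
Let $p$ and $n_0$ be as in Theorem \ref{thmB}. For all $m\ge0$ outside at most four residue classes modulo $p$, the matrix $p^{-1}R_p\big(n_0+(p-1)m\big)$ is integral and has rank three modulo $p$.
\end{proposition}
\begin{proof}
Let $W$ be the ring of integers of the maximal unramified extension of $\Q_p$, and write $n=n_0+(p-1)m$. By hypothesis $\kappa:=-18(2^{p-1}-1)/p$ is prime to $p$, and
\[
q_n\equiv q_{n_0}(1+p\kappa m)\pmod{p^2}.
\]
Let $\theta_1,\dots,\theta_6\in W^\times$ be the roots of $F_{n_0}$. By Hensel's lemma, the roots $\theta_i(m)$ of $F_n$ lie in $W$ and satisfy
\[
\theta_i(m)\equiv\theta_i+pm\,\eta_i\pmod{p^2},\qquad\eta_i:=-\frac{\kappa\,q_{n_0}\theta_i^3}{F_{n_0}'(\theta_i)}\in W^\times.
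\]
For $g\in\{x,g_1,g_2,g_3\}$ the value $g(\theta_i)$ is a unit by Proposition \ref{units}, and so
\[
p^{-1}\log_pg(\theta_i(m))\equiv p^{-1}\log_pg(\theta_i)+m\,\eta_i\,\frac{g'}{g}(\theta_i)\pmod p.
\]
Moreover $N\equiv18n_0+1-18m\pmod p$. Hence, modulo $p$, the three rows of $p^{-1}R_p(n)$ are polynomials in $m$ of degrees at most $1,1,2$. Their coefficients in these degrees are
\[
\Big(\eta_i\,\frac{g_1'}{g_1}(\theta_i)\Big)_i,\qquad\Big(\eta_i\,\frac{g_2'}{g_2}(\theta_i)\Big)_i,\qquad-18\Big(\eta_i\,\frac{g_3'}{g_3}(\theta_i)\Big)_i.
\]
These three vectors are linearly independent modulo $p$. Indeed, by Lemma \ref{dlog} a non-trivial linear combination of the $g_a'/g_a$ has the form $P/H$ with $P\ne0$ and $\deg P\le5$, and $P$ cannot vanish at the six distinct reductions of the $\theta_i$. Some maximal minor is therefore a polynomial in $m$ of degree exactly four over $\overline{\F}_p$, and it has at most four roots.
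\end{proof}

\section{On Leopoldt's conjecture}
For a Galois extension $L/\Q$ and a subgroup $D$ of its Galois group, the definition of the Leopoldt kernel gives
\begin{equation}\label{invariants}
\cK_p(L)^D=\cK_p(L^D).
\end{equation}

\begin{lemma}\label{ascent}
Let $L/\Q$ be a totally imaginary $A_5$-extension and $K$ a sextic subfield. If Leopoldt's conjecture holds for $K$ at $p$, then it holds at $p$ for $L$ and for the compositum of $L$ with any imaginary quadratic field.
\end{lemma}
\begin{proof}
The trivial representation does not occur in $\cK_p(L)$ because $\cK_p(\Q)=0$. Complex conjugation is an involution, so the other irreducible representations of $A_5$ have the following invariants.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$d$&$3$&$3$&$4$&$5$\\
\midrule
$d^+$&$1$&$1$&$2$&$3$\\
$(d^+)^2/(d+d^+)$&$1/4$&$1/4$&$2/3$&$9/8$\\
\bottomrule
\end{tabular}
\end{center}
By Theorem \ref{laurent}, $\cK_p(L)$ is a sum of copies of the five-dimensional representation $\varrho_5$. Let $D=\Gal(L/K)$. The permutation representation on the six cosets of $D$ is $\mathbf{1}\oplus\varrho_5$, so $\varrho_5^D\ne0$. Since $\cK_p(L)^D=0$ by \eqref{invariants}, we conclude that $\cK_p(L)=0$.

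Now let $B$ be an imaginary quadratic field with character $\chi$. The Galois group of $LB$ is $A_5\times\Z/2\Z$. By \eqref{invariants}, only the representations $\varrho\otimes\chi$, with $\varrho$ an irreducible representation of $A_5$, can occur in $\cK_p(LB)$. For these the pair $(d,d^+)$ is $(1,0)$, $(3,2)$, $(4,2)$ or $(5,2)$. In each case the bound of Theorem \ref{laurent} is less than $1$.
\end{proof}

\begin{corollary}\label{criterion}
If $R_p(n)$ has rank three, then Leopoldt's conjecture holds at $p$ for $L_n$ and for its compositum with any imaginary quadratic field.
\end{corollary}
\begin{proof}
By Proposition \ref{galois} the unit rank of $K_n$ is three. By Proposition \ref{units} and the hypothesis, the map defining $\cK_p(K_n)$ has rank three, so it is injective. Apply Lemma \ref{ascent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{maincor}]
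Part ($1$) is Proposition \ref{galois} together with Corollary \ref{distinct}. Parts ($2$) and ($3$) follow from Corollary \ref{criterion} and Theorems \ref{odd} and \ref{two}. For a finite set $\mathcal{P}$, the same theorems show that the hypothesis of Corollary \ref{criterion} holds at every $p\in\mathcal{P}$ once $n$ is large enough. By part ($1$) these $n$ give infinitely many distinct fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $m$ lie outside the residue classes excluded in Proposition \ref{modp}. Part ($2$) follows from Corollary \ref{criterion}.

For part ($1$), note that $p$ is unramified in $K_n$. If $\varepsilon_1^{e_1}\varepsilon_2^{e_2}\varepsilon_3^{e_3}$ is a $p$-th power in every completion above $p$, then the logarithms of all its conjugates are divisible by $p^2$. Proposition \ref{modp} then forces $e_1\equiv e_2\equiv e_3\equiv0\pmod p$. The $\F_p$-vector space $\cO_{K_n}^\times/(\cO_{K_n}^\times)^p$ has dimension three, because $K_n$ has unit rank three and a real place. Hence $\varepsilon_1,\varepsilon_2,\varepsilon_3$ form a basis of it, and no non-zero class becomes trivial in all the completions above $p$.
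\end{proof}

\end{document}
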